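\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ex}{\mathrm{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Alignment conditions for Einstein spacetimes\\ with a Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the exterior derivative of a Killing vector field can share a principal null direction with the Weyl tensor of an Einstein spacetime. If the cosmological constant is non-zero, we prove that a shared direction is always a multiple direction of the Weyl tensor. In vacuum the same is true apart from one explicit family of Petrov type I. Nothing is assumed about the Petrov type or the causal character of the symmetry. As applications, we characterize the Kerr--NUT--(anti-)de Sitter metrics by a single alignment near a 2-sphere, and the Kerr metric by asymptotic flatness and the vanishing of one complex scalar.
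\end{abstract}

Most known solutions of Einstein's equations have a Killing vector field (KVF), an algebraically special Weyl tensor, or both \cite{EXACT}. Neither property implies the other. The purpose of this paper is to show that one scalar relation between a KVF and the curvature forces the Weyl tensor to be algebraically special, with exceptions that can all be written down.

We consider smooth four-dimensional spacetimes of signature $(-+++)$ with $R_{ab}=\Lambda g_{ab}$. A KVF $\mb\xi$ defines the Papapetrou field $\mb F=\mb{d\xi}$, which for $\Lambda=0$ is a test Maxwell field \cite{PAPA,FS99}. Where it does not vanish it is either (i) regular, with two principal null directions, or (ii) singular, with one. We call a principal direction of $\mb F$ \emph{aligned} if it is a principal direction of the Weyl tensor throughout the open set under consideration. In a Newman--Penrose (NP) basis adapted to $\mb F$, alignment of the first null vector is the equation $\Psi_0=0$.

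Fayos and Sopuerta \cite{FS00,FS01} proposed to classify the pairs $(\mb g,\mb\xi)$ by these alignments, and asked which classes are empty. They treated the singular case and the triple direction of Petrov type III in vacuum. Their formalism was later extended to other sources and to homotheties \cite{FS02,STEELE}. Other work concerns different conditions. Let $\cF=\frac12(\mb F+i{*\mb F})$, let $\cC=C+i{*C}$ be the self-dual Weyl tensor, and let $\cI$ be the identity on self-dual 2-forms. Building on \cite{SIMON}, Mars \cite{MARS99} and Mars and Senovilla \cite{MS} solved
\begin{equation}
\cC_{abcd}=H\left(\cF_{ab}\cF_{cd}-\tfrac13\cF^2\cI_{abcd}\right),\qquad \cF^2\equiv\cF_{ab}\cF^{ab},\label{MS}
\end{equation}
which for regular $\mb F$ means $\Psi_0=\Psi_1=\Psi_3=\Psi_4=0$. The condition that $\cF$ be an eigenform of $\cC$, that is $\Psi_1=\Psi_3=0$, was studied by Mars \cite{MARS00} for asymptotically flat spacetimes and by Ferrando and S\'aez \cite{FESA} for type I. For timelike $\mb\xi$ the principal directions of $\mb F$ project onto the eigenrays of Perj\'es \cite{PERJES}. The vacuum metrics with geodesic shearing eigenrays are known \cite{KP,LUKACS}, as are some solutions with non-geodesic eigenrays \cite{KLP}. In that language, $\Psi_0=0$ says that the eigenrays are shear-free.

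Our main result assumes only $\Psi_0=0$.

\begin{theorem}\label{T1}
Let $\mb\xi$ be a KVF of an Einstein spacetime with $\mb F\neq0$, and let $\mb\ell$ be a smooth aligned principal direction of $\mb F$. Let $\mathcal U$ be the open set where $\mb\ell$ is a simple principal direction of the Weyl tensor, $\Psi_1\ne0$.

{\rm(a)} If $\Lambda\neq0$, then $\mathcal U$ is empty.

{\rm(b)} If $\Lambda=0$, then near each point of a dense open subset of $\mathcal U$ there are coordinates in which $\mb\xi$ is a constant multiple of $\partial_t$ and
\begin{equation}
\begin{gathered}
\mb g=-f\,(dt+4\alpha\beta\,x\,d\varphi)^2+\frac1f\left[\epsilon\,\ex^{-2x}\Big(dy^2+\frac{dx^2}{2x}\Big)+2x\,d\varphi^2\right],\\
f=\pm\left(\alpha^2\ex^{2y}+\beta^2\ex^{-2y}\right)^{-1}.
\end{gathered}\label{EXC}
\end{equation}
Here $\alpha,\beta$ are real constants, not both zero, $\epsilon=\pm1$, and the signs of $(f,\epsilon,x)$ are $(+,+,+)$, $(-,+,-)$ or $(-,-,\pm)$. Conversely, these metrics are vacuum solutions, both principal directions of $\mb F$ are simple principal directions of the Weyl tensor, and the Petrov type is I wherever $|x|\neq9/8$.
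\end{theorem}

The metrics (\ref{EXC}) are the Weyl solution with a linear potential, its Ehlers transforms, and their counterparts with spacelike $\mb\xi$. They belong to classical families \cite{EXACT}. The content of the theorem is that there are no other exceptions.

\medskip\noindent\emph{The singular case.}
We first dispose of the degenerate situations, where the argument is standard (compare \cite{FS01,CHUD}). Put $f=-\xi^a\xi_a$. If $f=0$ on an open set, $\mb\xi$ is geodesic, shear-free and non-expanding, and by the Raychaudhuri equation it is twist-free. Together with $\xi^aF_{ab}=0$, this shows that $\mb F$ is singular with direction $\mb\xi$. By the Goldberg--Sachs theorem, $\Psi_0=\Psi_1=0$.

Where $f\ne0$, the map
\begin{equation}
\cX_{ab}\longmapsto\xi^a\cX_{ab}\label{ISO}
\end{equation}
is an isomorphism from self-dual 2-forms to complex vectors orthogonal to $\mb\xi$. It multiplies scalar products by $-f/4$. The Ricci identity for $\mb\xi$ reads
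\begin{equation}
\nabla_c\cF_{ab}=\xi^d\left(\cC_{dcab}+\tfrac43\Lambda\,\cI_{dcab}\right).\label{DF}
\end{equation}
If $\cF^2=0$ on an open set where $f\ne0$, contraction with $\cF^{ab}$ gives $\cC_{abcd}\cF^{cd}=-\frac43\Lambda\cF_{ab}$. Thus $\cF$ is a null eigenform, and again $\Psi_0=\Psi_1=0$. It follows that $f\cF^2\neq0$ on a dense open subset of $\mathcal U$. From now on we assume this inequality.

\medskip\noindent\emph{A formalism for the regular case.}
We combine two tools: (A) the reduction to the space of orbits of $\mb\xi$, and (B) a complex null triad adapted to $\mb F$. This is a variant of the triad method of \cite{PERJES}, in which we allow the unit vector to be complex.

(A) Write locally $\mb\xi=\partial_t$ and $\mb g=-f(dt+\omega)^2+q\gamma$, with $q\equiv1/f$. The 3-metric $\gamma$ has signature $(+++)$ if $f>0$ and $(+--)$ if $f<0$. The Ernst potential $E=f+i\psi$ is defined by $\nabla_bE=2\xi^a\cF_{ab}$. Einstein's equations are equivalent to \cite{GEROCH,EXACT}
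\begin{equation}
\hat R=\tfrac12q^2\,dE\,d\bar E+2\Lambda q\,\gamma,\qquad
\hat\nabla^2E=q\,\gamma^{-1}(dE,dE)-2\Lambda,\qquad
f^2d\omega=\hat *\,d\psi .\label{RED}
\end{equation}
Hats refer to $\gamma$ with a suitable orientation, $\hat R$ is its Ricci tensor, and products of 1-forms are symmetrized.

The map (\ref{ISO}) takes $2\cC$ to the symmetric trace-free tensor $Q_{ab}=2\xi^c\xi^d\cC_{cadb}$. From (\ref{DF}) one has \cite{MS}
\[
\nabla_a\nabla_bE=-\tfrac14\cF^2g_{ab}-\cF_{ac}\bar\cF_b{}^c+Q_{ab}-\tfrac23\Lambda(fg_{ab}+\xi_a\xi_b).
\]
Restrict this identity to vectors orthogonal to $\mb\xi$ and discard multiples of $\gamma$. The left side is the Hessian for the metric $q\gamma$, and becomes $\hat\nabla dE+q\,df\,dE$. The Maxwell stress term $-\cF_{ac}\bar\cF_b{}^c$ becomes $\frac12q\,dE\,d\bar E$. Hence
\begin{equation}
Q=\text{trace-free part of }\ \hat\nabla dE+\tfrac12q\,dE^2 .\label{Q}
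\end{equation}

(B) Let $G^2=\gamma^{-1}(dE,dE)=-\cF^2\neq0$. Choose a complex triad $(\mb k,\mb n,\mb e)$ whose only non-zero products are $\gamma(\mb k,\mb n)=\gamma(\mb e,\mb e)=1$, and whose directional derivatives $(D,\Delta,\delta)$ satisfy
\[
DE=\Delta E=0,\qquad \delta E=G .
\]
We may still multiply $\mb k$ by any non-vanishing complex function and divide $\mb n$ by it. The connection is given by three 1-forms,
\[
\hat\nabla\mb k=A\otimes\mb k+B\otimes\mb e,\qquad
\hat\nabla\mb n=-A\otimes\mb n+C\otimes\mb e,\qquad
\hat\nabla\mb e=-C\otimes\mb k-B\otimes\mb n .
\]
Since $[D,\Delta]E=0$, we have $C_k=B_n\equiv h$. We also write $b\equiv B_e$, $c\equiv C_e$ and $s\equiv C_n$. The commutators are
\begin{equation}
\begin{gathered}
{}[D,\Delta]=-A_nD-A_k\Delta,\qquad
[D,\delta]=-(h+A_e)D-B_k\Delta-b\,\delta,\\
[\Delta,\delta]=-sD+(A_e-h)\Delta-c\,\delta .
\end{gathered}\label{COM}
\end{equation}
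The last two applied to $E$, and the second equation in (\ref{RED}), give
\begin{equation}
DG=-bG,\qquad \Delta G=-cG,\qquad \chi\equiv\delta G=2hG+qG^2-2\Lambda .\label{DG}
\end{equation}
Then (\ref{Q}) becomes
\begin{equation}
\begin{gathered}
Q_{kk}=-GB_k,\qquad Q_{ke}=-Gb,\qquad Q_{ee}=-2Q_{kn}=\chi+\tfrac23\Lambda,\\
Q_{ne}=-Gc,\qquad Q_{nn}=-Gs .
\end{gathered}\label{PSI}
\end{equation}

Real null directions $\mb\ell$ correspond to lines of null self-dual 2-forms $\mb\ell\wedge\mb m$. The principal directions of $\mb F$ are those for which this 2-form is orthogonal to $\cF$, so under (\ref{ISO}) they correspond to $\mb k$ and $\mb n$. Therefore $Q_{kk},Q_{ke},Q_{ee},Q_{ne},Q_{nn}$ are non-zero multiples of $\Psi_0,\dots,\Psi_4$. In particular $Q_{ee}=4\Psi_2$, in the convention in which the Schwarzschild metric has $\Psi_2=-m/r^3$.

We let $\mb k$ correspond to the aligned direction, so that
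\[
B_k=0 .
\]
This direction is simple exactly where $b\ne0$. From (\ref{RED}) and $d\bar E=-2q^{-2}dq-dE$ we get
\begin{gather*}
\hat R_{kk}=\hat R_{nn}=0,\qquad \hat R_{kn}=2\Lambda q,\qquad \hat R_{ke}=-\tfrac12G\,Dq,\\
P\equiv\hat R_{ne}=-\tfrac12G\,\Delta q,\qquad
T\equiv\tfrac12\hat R_{ee}=-\tfrac12G\,\delta q-\tfrac14q^2G^2+\Lambda q .
\end{gather*}
The curvature forms $\Omega_A=dA+B\wedge C$, $\Omega_B=dB+B\wedge A$ and $\Omega_C=dC-C\wedge A$ satisfy
\begin{gather*}
\Omega_B(\mb e,\mb k)=\hat R_{kk},\qquad \Omega_B(\mb k,\mb n)=\Omega_A(\mb k,\mb e)=\hat R_{ke},\qquad \Omega_B(\mb e,\mb n)=T,\\
\Omega_A(\mb k,\mb n)=\hat R_{kn}-T,\qquad \Omega_A(\mb e,\mb n)=\Omega_C(\mb n,\mb k)=P,\qquad \Omega_C(\mb e,\mb n)=\hat R_{nn}.
\end{gather*}
Written out in the same order, these equations are
\begin{align}
Db&=b(A_k-b),\label{N1}\\
Dh&=-\tfrac12G\,Dq,\label{N2}\\
DA_e-\delta A_k+(A_e+h)A_k+b(A_e-h)&=-\tfrac12G\,Dq,\label{N3}\\
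\delta h-\Delta b+b(A_n-c)-h^2&=T,\label{N4}\\
DA_n-\Delta A_k+2A_kA_n-h^2&=2\Lambda q-T,\label{N5}\\
\delta A_n-\Delta A_e+s(b-A_k)+(A_e-h)A_n-c(A_e+h)&=P,\label{N6}\\
\Delta h-Ds-2A_ks&=P,\label{N7}\\
\delta s-\Delta c-c(A_n+c)+2(A_e-h)s&=0 .\label{N8}
\end{align}

\medskip\noindent\emph{The integrability conditions.}
We now prove part (a). Put $\lambda\equiv\Lambda/G$. Equations (\ref{DG}) and (\ref{N2}) give $D\chi=-2bG(h+qG)$. The commutator $[D,\delta]$ applied to $G$ then yields
\begin{equation}
\delta b=(A_e-h+4\lambda)\,b .\label{DB}
\end{equation}
Suppose that $b\ne0$, and rescale $\mb k$ so that $b=1$. Then $A_k=1$ by (\ref{N1}), $A_e=h-4\lambda$ by (\ref{DB}), and $D\lambda=\lambda$ by (\ref{DG}). Subtracting (\ref{N2}) from (\ref{N3}) leaves $2A_e-4\lambda=0$. Hence
\begin{equation}
A_e=2\lambda,\qquad h=6\lambda,\qquad G\,Dq=-12\lambda .\label{FIRST}
\end{equation}
With $a\equiv A_n$ and $w\equiv qG+6\lambda$ we have
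\begin{gather*}
[D,\Delta]=-aD-\Delta,\qquad [D,\delta]=-8\lambda D-\delta,\qquad [\Delta,\delta]=-sD-4\lambda\Delta-c\,\delta,\\
\delta G=(4\lambda+w)G,\qquad \Delta\lambda=c\lambda,\qquad \delta\lambda=-(4\lambda+w)\lambda,\\
Dw=-w,\qquad \Delta w=-2P-cw+12\lambda c,\qquad \delta w=\tfrac12w^2-78\lambda^2-2T .
\end{gather*}
The last two relations are the definitions of $P$ and $T$ rewritten in terms of $w$.

Equations (\ref{N4}) and (\ref{N5}), and $[D,\Delta]$ applied to $G$, give
\[
T=a-c-60\lambda^2-6\lambda w,\qquad Da=-3a+c+84\lambda^2+8\lambda w,\qquad Dc=-a-c .
\]
These become simpler in the variables
\[
X\equiv a-c-21\lambda^2-4\lambda w,\qquad Y\equiv c+\tfrac{21}4\lambda^2+2\lambda w,
\]
for which
\begin{equation}
DX=-2X,\qquad DY=-2Y-X,\qquad \delta w=\tfrac12w^2+4\lambda w-2X .\label{XY}
\end{equation}
Next, (\ref{N6}), the commutator $[\Delta,\delta]$ applied to $G$, and (\ref{N7}) give
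\begin{equation}
\delta a=P+4\lambda a+10\lambda c,\qquad
\delta c=s+2P-16\lambda c,\qquad
P=6\lambda c-(D+2)s .\label{AC}
\end{equation}

We obtain two conditions on $s$. For the first, $[D,\Delta]$ applied to $q$ gives $(D+2)P=6\lambda(2c-a)$. The right side equals $(D+2)(6\lambda c)$, so
\begin{equation}
(D+2)^2s=0 .\label{S1}
\end{equation}
For the second, we compute $\delta X$ from (\ref{XY}) and (\ref{AC}). Since $\delta(\lambda w)=-\frac12\lambda w^2-2\lambda X$,
\begin{align*}
\delta X&=(D+1)s+4\lambda a+20\lambda c+42\lambda^2(4\lambda+w)+2\lambda w^2+8\lambda X\\
&=(D+1)s+126\lambda^3+10\lambda^2w+\lambda\,(24Y+12X+2w^2).
\end{align*}
The commutator $[D,\delta]$ applied to $X$ says that $(D+3)\delta X=16\lambda X$. By (\ref{S1}) we have $(D+3)(D+1)s=-s$. Therefore
\begin{equation}
s=756\lambda^3+40\lambda^2w+\lambda\,(48Y-16X+4w^2).\label{S2}
\end{equation}

The second term in (\ref{S2}) is annihilated by $D-1$, the third by $(D+1)^2$, and $s$ itself by $(D+2)^2$. On the other hand $D\lambda^3=3\lambda^3$. Applying $(D-1)(D+1)^2(D+2)^2$ to (\ref{S2}) we find
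\[
0=2\cdot4^2\cdot5^2\cdot756\,\lambda^3 .
\]
Thus $b\neq0$ requires $\Lambda=0$, and part (a) is proved.

\medskip\noindent\emph{The exceptional vacuum metrics.}
For $\Lambda=0$ and $b\ne0$, equations (\ref{FIRST}), (\ref{S2}) and (\ref{AC}) reduce to
\begin{equation}
h=s=0,\qquad Dq=\Delta q=0 .\label{VAC}
\end{equation}
These conditions do not depend on the scaling of $\mb k$, and we now integrate them.

The last two give $dE\wedge d\bar E=0$. Hence $E=E(y)$ for a real function $y$, whose gradient is non-null because $G\ne0$. We normalize $y$ by $|E'|=2|f|$, which makes $E''/E'-qE'$ purely imaginary. The Ernst equation, divided by $E'$, then splits into
\[
\hat\nabla^2y=0,\qquad E''=qE'^2 .
\]
The second equation implies that $q''=4q$ and that $q^2\psi'$ is constant. The normalization gives $(q^2\psi')^2=4q^2-q'^2$. So $f$ has the form stated in (\ref{EXC}), and $q^2\psi'=\pm4\alpha\beta$.

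Since $B_k=h=s=0$, the level surfaces of $y$ are totally geodesic. In coordinates constant along their orthogonal trajectories,
\[
\gamma=\epsilon N^2dy^2+\gamma_2,\qquad N=2|f|/|G|,
\]
where the 2-metric $\gamma_2$ is independent of $y$. So is $N$, because $y$ is harmonic. The remaining field equation, $\hat R=2\,dy^2$, reads
\begin{equation}
\nabla_2dN=\kappa_2N\gamma_2,\qquad \nabla_2^2N=-2\epsilon/N ,\label{WARP}
\end{equation}
where $\nabla_2$ and $\kappa_2$ are the connection and Gauss curvature of $\gamma_2$. Up to this point we have used only (\ref{VAC}).

From (\ref{WARP}), $\nabla_2dN=-\epsilon\gamma_2/N$. Hence $\gamma_2^{-1}(dN,dN)=2\epsilon x$, where $x=\log(N_0/N)$ and $N_0$ is a constant. As $DN=bN\neq0$, we have $x\neq0$ on a dense set. Because the Hessian of $N$ is pure trace, the dual of $dN$ is a Killing field $\partial_\varphi$ of $\gamma_2$. Using $\det\gamma>0$ to fix a sign, we obtain
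\[
\gamma=\epsilon N_0^2\,\ex^{-2x}\Big(dy^2+\frac{dx^2}{2x}\Big)+2x\,d\varphi^2 .
\]
The last equation in (\ref{RED}) gives $d\omega=4\alpha\beta\,dx\wedge d\varphi$, after a choice of the sign of $\beta$. Constant rescalings of $t,\varphi,\alpha,\beta$ set $N_0=1$. This is (\ref{EXC}), and the signature of $\gamma$ gives the listed signs.

Conversely, the data in (\ref{EXC}) satisfy (\ref{WARP}), with $\kappa_2=-\epsilon/N^2$, and the other equations above. They therefore solve (\ref{RED}). They have $B_k=s=0$ and $bc=\epsilon x/N^2\ne0$, so $\Psi_0=\Psi_4=0$ and $\Psi_1\Psi_3\neq0$. By (\ref{PSI}), the value of $Q$ on the null vector $\mb k+\tau\mb e-\frac12\tau^2\mb n$ is
\[
G\tau\left(-2b+\tfrac32qG\,\tau+c\,\tau^2\right).
\]
The quadratic factor has discriminant $\epsilon N^{-2}[\,9(E'/2f)^2+8x\,]$. Since $|E'/2f|=1$, the four principal directions are distinct when $|x|\ne9/8$. This completes the proof of Theorem~\ref{T1}.

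\medskip\noindent\emph{Consequences for the classification.}
For regular Papapetrou fields the theorem gives the following.

\begin{corollary}
In Petrov type I, alignment requires $\Lambda=0$ and occurs only for the family (\ref{EXC}); in particular, one alignment implies two. In types II and III, a simple principal direction is never aligned. If $\Lambda\neq0$, the two equations $\Psi_0=\Psi_4=0$ are equivalent to (\ref{MS}). If $\Lambda=0$, the only additional solutions of these two equations are (\ref{EXC}).
\end{corollary}

No multiple direction can be excluded in this way. In vacuum, alignment occurs in type II \cite{MARS00}, in type D (the Kerr metric \cite{FS99}), and in type N (an axisymmetric \emph{pp} wave with its rotational KVF). It also occurs in type III. Petrov's solution \cite{EXACT}
\[
\mb g=-2\,du\,dr+x(r-\ex^x)\,du^2+\ex^x\left(dx^2+\ex^{-2u}dy^2\right)
\]
has the triple direction $\partial_r$. For $\mb\xi=\partial_y$, the field $\mb F=\ex^{x-2u}(dx-2du)\wedge dy$ is regular and annihilates $\partial_r$. So the exclusion of the triple direction stated in \cite{FS00} does not hold without further hypotheses. The direction that is excluded in type III is the simple one.

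\medskip\noindent\emph{Characterization of the Kerr family.}
Locally, the aligned metrics depend on arbitrary functions \cite{MARS00}. One closed surface is enough to remove this freedom, without any asymptotic condition. Regularity on a sphere of rays has been used in a similar way for metrics assumed to be algebraically special, with $\Lambda=0$ \cite{LIND}.

\begin{theorem}\label{T2}
Let $\mb\xi$ be a timelike KVF of an Einstein spacetime, whose orbits form a 3-manifold $\Sigma$. Suppose that $\mb F$ is regular and has an aligned principal direction $\mb\ell$. Suppose also that $\Sigma$ contains an embedded 2-sphere $S$, transverse to the projection of $\mb\ell$, on which $3\Psi_2+\Lambda$ has no zeros. Then (\ref{MS}) holds over a neighbourhood of $S$. There the metric either has constant curvature or is locally Kerr--NUT--(anti-)de Sitter, in the sense of \cite{MS}.
\end{theorem}

To prove this, let $\mb l$ be the real unit vector along the projection of $\mb\ell$. Replace $\Sigma$ by a thin neighbourhood of $S$ swept out by the flow of $\mb l$, on which $3\Psi_2+\Lambda\ne0$. It is simply connected, so $E$, $G$ and $\mb e$ are globally defined.

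First we show that $b=0$. For $\Lambda\ne0$ this is Theorem~\ref{T1}. For $\Lambda=0$ the metric is analytic \cite{MZH}. If $b$ is not identically zero, it is non-zero on a dense set, so (\ref{VAC}) and (\ref{WARP}) hold everywhere, with $\epsilon=1$. The vector $\mb k$ is proportional to $(\mb\xi\cdot\mb\ell)\mb m-(\mb\xi\cdot\mb m)\mb\ell$, so it is always orthogonal to $\mb l$. In the present case $\mb e$ is real, and hence $\mb e=\pm\mb l$. The function $N=2f/|G|$ is then constant along $\mb l$ and attains a minimum, since $S$ is compact. This contradicts $\nabla_2^2N=-2/N$.

Next we give $S$ a complex structure. The distribution $\mb k^\perp$ is spanned by $\mb k$ and $\mb e$, and it is involutive by (\ref{COM}). It meets its complex conjugate in the line of $\mb l$. It therefore descends to a complex structure on $S$, whose holomorphic functions are the functions annihilated by $D$ and $\delta$.

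Put $u=\chi+2\Lambda=\frac43(3\Psi_2+\Lambda)\ne0$ and $v=3\chi+2\Lambda=12\Psi_2$. With $b=0$, equations (\ref{DG}), (\ref{N2}) and (\ref{N4}) give $DG=D\chi=0$ and
\[
\delta\chi=2Gh^2-\tfrac12q^2G^3+2\Lambda qG+2(h+qG)\chi=\frac{uv}{2G},
\]
where we have substituted $h=u/(2G)-qG/2$. Define
\begin{equation}
z=-\frac{2G}{u},\qquad \mu=-\frac{vz^3}{12},\qquad K=E+\frac{2\mu}z+\frac\Lambda3z^2 .\label{ZMK}
\end{equation}
Then $Dz=0$, $\delta z=1$ and $G=2\mu/z^2-2\Lambda z/3$, and both $\mu$ and $K$ are annihilated by $D$ and $\delta$. Being holomorphic on $S$, they are constant. It follows that $dE=G\,dz$, so $\Delta z=0$. Hence $\Delta G=\Delta\chi=0$, and $c=0$.

Now let $\zeta$ be a local holomorphic coordinate, and scale $\mb k$ so that $\gamma(\mb k,\cdot)=d\zeta$. Since this 1-form is closed, $A_k=0$ and $A_e=h$. From $\Delta G=\Delta\chi=0$ we have $\Delta h=P$. Equations (\ref{N7}) and (\ref{N8}) become
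\[
Ds=\delta s=0 .
\]
Under a change of scaling, $s$ transforms with the square of the factor multiplying $\mb n$. Thus $s\,d\zeta^2$ is a global holomorphic quadratic differential on a sphere, and it vanishes. By (\ref{PSI}), this proves (\ref{MS}). If $\mu=0$, the Weyl tensor is zero and the curvature is constant.

For $\mu\ne0$ we use Theorem 1 of \cite{MS}. Its quantities are related to ours by $\cF^2=-G^2$ and $H\cF^2=-v$, and its constants $b_1+ib_2$ and $c$ are our $2\mu$ and $\mathrm{Re}\,K$. For timelike $\mb\xi$ and $uv\ne0$, it states that (\ref{MS}) implies, for $Z=\mathrm{Im}\,z$ and some constant $V_0$,
\begin{equation}
|z|^2\,\nabla_aZ\,\nabla^aZ=V(Z)\equiv V_0+2(\mathrm{Im}\,\mu)Z-(\mathrm{Re}\,K)Z^2-\tfrac13\Lambda Z^4 .\label{V}
\end{equation}
It also states that the metric is locally Kerr--NUT--(anti-)de Sitter if $Z$ takes values in an interval $[Z_0,Z_1]$, possibly a point, and $V=(Z-Z_0)(Z_1-Z)\hat V$ with $\hat V$ a polynomial positive on that interval.

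It remains to check this factorization. Since $\mb l=\pm\mb e$ modulo $\mb k$, we have $\mb l(z)=\pm1$. So $Z$ is constant along $\mb l$, and its range is a compact interval $[Z_0,Z_1]$. By (\ref{V}), $V$ is non-negative there and vanishes at both ends. If $V$ has a multiple zero $Z_*$ in this interval, then $|dZ|\le\mathrm{const}\cdot|Z-Z_*|$ on $S$, and Gronwall's inequality gives $Z\equiv Z_*$. Hence, if $Z$ is not constant, the ends are simple zeros and there are none between them, as required.

If $Z$ is constant, then $\mb e$ is the gradient of $r=\mathrm{Re}\,z$. The level surfaces of $r$ are umbilic, and $h=-1/z-qG/2$ is real. Inserting $f=\mathrm{Re}\,E$ from (\ref{ZMK}), we find
\[
0=\mathrm{Im}\left(2f/z+G\right)=V'(Z)/|z|^2,\qquad h=-W'/(2W),\qquad W(r)\equiv f|z|^2 .
\]
So $\gamma=dr^2+W\gamma_S$ for a metric $\gamma_S$ on $S$. By the Gauss equation and (\ref{N4}), the curvature of $\gamma_S$ is
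\[
W(2\Lambda q-T+h^2)=2\Lambda|z|^2+\tfrac12W''=\mathrm{Re}\,K+2\Lambda Z^2=-\tfrac12V''(Z).
\]
This constant is positive by the Gauss--Bonnet theorem. The factorization therefore holds with $Z_0=Z_1$, and Theorem~\ref{T2} is proved.

Finally, alignment can be tested without finding any principal direction. Regard $\cC$ as an endomorphism of the self-dual 2-forms, write $\langle\cX,\mathcal Y\rangle=\cX_{ab}\mathcal Y^{ab}$, and define
\[
\mathcal R\equiv2(\cF^2)^2\,\mathrm{tr}\,\cC^2-4\cF^2\langle\cC\cF,\cC\cF\rangle+\langle\cF,\cC\cF\rangle^2 .
\]
Since $Q$ is trace-free, $2\,\mathrm{tr}\,Q^2-4(Q^2)_{ee}+Q_{ee}^2=4Q_{kk}Q_{nn}$. Hence, where $f\cF^2\neq0$, the scalar $\mathcal R$ is a non-zero multiple of $\Psi_0\Psi_4$. It vanishes for the stationary KVF of the Kerr metric.

\begin{corollary}\label{C2}
Let a connected vacuum spacetime with a timelike KVF $\mb\xi$ contain a stationary asymptotically flat end, as defined in \cite{MARS00}, in which $\mb\xi$ tends to a time translation and has Komar mass $m\ne0$. If $\mathcal R=0$ on some non-empty open set, the spacetime is locally isometric to the Kerr spacetime.
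\end{corollary}

Indeed, by analyticity \cite{MZH}, $\mathcal R$ vanishes everywhere. The standard expansions \cite{BS} give $E=1-2m/r+O(r^{-2})$ and $\gamma_{ij}=\delta_{ij}+O(r^{-1})$, and they may be differentiated. So for large $r$ the field $\mb F$ is regular, $\Psi_2=-m/r^3+O(r^{-4})$ is non-zero, and both principal directions project to $\pm\partial_r+O(r^{-1})$. In this simply connected region the two directions are distinct analytic fields, so $\Psi_0\Psi_4=0$ forces one of them to be aligned. Theorem~\ref{T2}, applied to a large coordinate sphere, gives (\ref{MS}) on an open set. By analyticity, $\cF$ is then an eigenform of $\cC$ everywhere. Theorem 2 of \cite{MARS00} states that a vacuum spacetime with this property and such an end is locally Kerr.

Corollary~\ref{C2} uses one complex equation, whereas (\ref{MS}) consists of four and the eigenform condition of two. Unlike the theorem of \cite{MARS00}, it covers only the region where $\mb\xi$ is timelike. We have not proved an extension through ergosurfaces and horizons for metrics that are merely smooth.

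\end{document}
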